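\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title[Tame Belyi maps with Alternating or Symmetric monodromy]{Tame Belyi maps of every large degree with Alternating or Symmetric monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the tame Belyi theorem in positive characteristic with prescribed degree and monodromy. Every curve over a finite field has, for every sufficiently large $n$, a tame Belyi map of degree $n$ over that field with monodromy group $A_n$. In odd characteristic the same holds for $S_n$, a group which cannot occur in characteristic two. The arithmetic monodromy group can be prescribed as well. We also show that every curve over an algebraically closed field of positive characteristic has tame maps to the projective line with monodromy group $A_n$ in every large degree $n$. This was previously known for the generic curve.
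\end{abstract}

\maketitle

\section{Introduction}

This article studies the degrees and the monodromy groups of tame maps from a fixed curve to the projective line in characteristic $p>0$. We show that the Alternating and Symmetric groups occur in all large degrees, apart from one obvious obstruction. Over a finite field, three branch points are enough.

A \emph{Belyi map} on a curve $X$ is a finite separable morphism $X\to\PP^1$ that is unramified outside $\{0,1,\infty\}$. Belyi \cite{Belyi} proved that every curve over $\overline{\mathbb Q}$ has one. In characteristic $p$, the corresponding statement is that a curve has a \emph{tame} Belyi map if and only if it is defined over $\overline{\F}_p$. It is due to Sa\"idi \cite{Saidi} for odd $p$ and to Sugiyama and Yasuda \cite{SY} for $p=2$; see also \cite{AT}. Kedlaya, Litt and Witaszek \cite{KLW} showed that for a curve over a finite field the map can be found over that same field.

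These constructions start from some tame function and collapse its branch locus by composing it with a map such as $z\mapsto z^{q^j-1}$. The degree of the result is then a multiple of $q^j-1$, and the composition makes the monodromy group imprimitive. They therefore leave the following question open.

\begin{problem}\label{prob_Belyi}
Let $X$ be a curve over a finite field. Does $X$ have a tame Belyi map with primitive monodromy group? For which $n$ does it have one of degree $n$ with monodromy group $A_n$ or $S_n$?
\end{problem}

The Alternating groups have been studied separately, with no restriction on the branch locus. Over $\mathbb C$, Fried, Klassen and Kopeliovich \cite{FKK} realized them on the generic curve of genus one, and Magaard and V\"olklein \cite{MV} did so on generic curves of higher genus. Artebani and Pirola \cite{AP} showed that \emph{every} complex curve has functions with monodromy group $A_n$ in all large degrees $n$. In positive characteristic, Bouw and Wewers \cite{BW} obtained such tame functions on the generic curve. This raises a second question.

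\begin{problem}\label{prob_Alt}
Does every curve over an algebraically closed field of characteristic $p$ have a tame map to $\PP^1$ of degree $n$ with monodromy group $A_n$, for all large $n$?
\end{problem}

Our main result answers the first question of Problem~\ref{prob_Belyi}, and answers its second question for all but finitely many $n$.

\begin{theorem}\label{thm_main}
Let $X$ be a curve over a finite field $\F_q$ of characteristic $p$. Let $(G^{\rm ar},G)$ be one of the pairs
\[
(A_n,A_n),\qquad (S_n,A_n),\qquad (S_n,S_n),
\]
where $p\neq 2$ in the last case. For every sufficiently large $n$ there is a tame Belyi map $X\to\PP^1$ of degree $n$, defined over $\F_q$, with arithmetic monodromy group $G^{\rm ar}$ and geometric monodromy group $G$. The number of ramification types of such maps grows faster than any power of $n$.
\end{theorem}

The restriction on $p$ is necessary. In characteristic $2$, tame inertia groups have odd order, so the geometric monodromy group of a tame cover of $\PP^1$ lies in $A_n$. To our knowledge, even the existence of tame Belyi maps of all large degrees on a given curve is new.

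We also answer Problem~\ref{prob_Alt} in every characteristic, with a bound on the branch locus.

\begin{theorem}\label{thm_closed}
Let $X$ be a curve over an algebraically closed field of characteristic $p>0$. There is a constant $b$ such that, for every sufficiently large $n$, there is a tame map $X\to\PP^1$ of degree $n$ with monodromy group $A_n$ and at most $b$ branch points.
\end{theorem}

Both proofs begin with a highly decomposable function $\varphi$, obtained from a tame function by composing with Kummer maps. We then replace $\varphi$ by $\varphi u^Q$, where $Q$ is a large power of $p$ and the divisor of $u$ is supported on the zeros and poles of $\varphi$. This leaves the ramification indices away from $0$ and $\infty$ unchanged, while the multiplicities of the zeros can be chosen almost freely. Suitable multiplicities rule out every decomposition, and a theorem of Jordan identifies the group. Over a finite field, a ray class group lets us keep the remaining ramification above the single point $1$.

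Products with adjustable exponents appear in Belyi's second proof of his theorem \cite{Belyi2}. Modifying a function by $p$-th powers is also a familiar device. Fourth powers are central to \cite{SY}, and the effect of the characteristic on prescribed ramification in genus zero is studied in \cite{Osserman}.

By lifting, Theorem~\ref{thm_main} yields Belyi maps in characteristic zero with good reduction to any prescribed curve (Corollary~\ref{cor_lift}). We do not decide whether every curve over $\overline{\mathbb Q}$ has a Belyi map with primitive monodromy group.

\section{Notation and Preliminaries}\label{sec_notation}

We keep the following conventions.

\begin{enumerate}
\item The ground field is finite or algebraically closed, of characteristic $p>0$. A \emph{curve} is smooth, projective and geometrically connected.
\item A non-constant function $f$ on a curve $X$ is identified with a morphism $X\to\PP^1$. Its ramification index at $P$ is $e_f(P)$. We call $f$ \emph{tame} if no $e_f(P)$ is divisible by $p$. In particular, a tame function is separable.
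\item The set of zeros and poles of $f$ is denoted by $S(f)$. We put
\[
c(f)=\sum e_f(P),
\]
where the sum runs over the geometric points $P\notin S(f)$ with $e_f(P)>1$.
\item For a separable $f$ of degree $n$, the \emph{arithmetic monodromy group} is the Galois group of its Galois closure, viewed as a subgroup of $S_n$. The \emph{geometric monodromy group}, or simply the monodromy group, is the corresponding group over the algebraic closure. It is primitive if and only if $f$ is not, over the algebraic closure, a composite of two morphisms of curves of degree greater than one.
\end{enumerate}

For a tame map, a generator of an inertia group above a geometric point of $\PP^1$ has the ramification indices in the fibre as its cycle lengths. Over an algebraically closed field, every connected tame cover of $\PP^1$ branched only over $0$ and $\infty$ is a Kummer cover $z\mapsto z^m$ (see \cite[Exp.~XIII]{SGA1}). In particular, no non-trivial connected tame cover is branched only over $\infty$. So the geometric monodromy group of a tame map is generated by the inertia groups above the points of $\mathbb A^1$.

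We use two further known results.

\begin{theorem}[\cite{Fulton}, \cite{SY}, \cite{KLW}]\label{thm_tame}
Every curve over a finite or algebraically closed field has a tame function defined over that field.
\end{theorem}

Over algebraically closed fields this is due to Fulton for $p\ne2$ and to Sugiyama and Yasuda for $p=2$. The case of finite fields is the main theorem of \cite{KLW}.

\begin{theorem}[Jordan; see {\cite[\S3.3]{DM}}]\label{thm_Jordan}
For every integer $C$ there is an integer $J(C)$ with the following property. If a primitive subgroup of $S_n$ contains a non-identity element moving at most $C$ points, and $n\geq J(C)$, then it contains $A_n$.
\end{theorem}

\section{Construction of the covers}

We start with two lemmas that serve for both theorems. The first produces new tame functions from a given one.

\begin{lemma}\label{lem_twist}
Let $\varphi$ be a tame function on $X$. Let $Q$ be a power of $p$ such that $Q>e_\varphi(P)$ for every $P\notin S(\varphi)$. Let $u$ be a non-zero function whose divisor is supported on $S(\varphi)$, and put $f=\varphi u^Q$. Then $f$ is tame, $S(f)=S(\varphi)$, and $e_f(P)=e_\varphi(P)$ for every $P\notin S(\varphi)$. In particular, $c(f)=c(\varphi)$.
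\end{lemma}

\begin{proof}
We may assume that the ground field is algebraically closed. For $P\in S(\varphi)$ we have
\[
\ord_P f\equiv\ord_P\varphi\not\equiv0\pmod p.
\]
So $P$ is a zero or a pole of $f$, of order prime to $p$.

Now let $P\notin S(\varphi)$, let $z$ be a local parameter at $P$, and put $e=e_\varphi(P)$. Both $\varphi$ and $u$ are units at $P$. For some $a\ne0$ we have
\[
\varphi/\varphi(P)\equiv1+az^e \pmod{z^{e+1}},\qquad (u/u(P))^Q\equiv1\pmod{z^Q}.
\]
Since $Q>e$, it follows that $f/f(P)\equiv 1+az^e\pmod{z^{e+1}}$.
\end{proof}

The second lemma detects the monodromy group from the zeros.

\begin{lemma}\label{lem_primitive}
Let $f$ be a tame function of degree $n\geq2$ on a curve $X$ over an algebraically closed field, and let $C\geq c(f)$ be a positive integer. Let $\ell_1,\ldots,\ell_s$ be primes greater than $C$, and let $W_i$ be the set of zeros of $f$ of multiplicity exactly $\ell_i$. Assume the following.
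\begin{enumerate}
\item The multiplicities of the zeros of $f$ have greatest common divisor $1$.
\item No zero has multiplicity $a\ell_i$ with $2\leq a\leq C$ and $1\le i\le s$.
\item The numbers $|W_1|,\ldots,|W_s|$ have greatest common divisor $1$.
\end{enumerate}
Then the monodromy group of $f$ is primitive. If $n\geq J(C)$, it contains $A_n$.
\end{lemma}

\begin{proof}
Suppose that $f=h\circ\pi$, where $\pi\colon X\to Y$ and $h\colon Y\to\PP^1$ with $\deg h>1$. Both maps are tame. We show that $\deg\pi=1$.

If $h$ were branched only over $0$ and $\infty$, it would be a Kummer cover. Then $\deg h$ would divide the multiplicity of every zero of $f$, contrary to (1). So $h$ is ramified at some point $y$ with $h(y)\neq0,\infty$. Every point of $\pi^{-1}(y)$ is a ramification point of $f$ outside $S(f)$. Hence
\[
\deg\pi=\sum_{P\in\pi^{-1}(y)}e_\pi(P)\leq c(f)\leq C.
\]

Let $P\in W_i$. We have $\ell_i=e_\pi(P)\,e_h(\pi(P))$ and $e_\pi(P)\leq C<\ell_i$, so $e_h(\pi(P))=\ell_i$. Any point $P'$ in the same fibre of $\pi$ is therefore a zero of $f$ of multiplicity $e_\pi(P')\ell_i$. By (2), $e_\pi(P')=1$ and $P'\in W_i$. Thus $W_i$ is a union of fibres of $\pi$, each having exactly $\deg\pi$ elements. By (3), $\deg\pi=1$. This proves primitivity.

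By (1), $f$ is not itself a Kummer cover, so it has a branch point other than $0$ and $\infty$. An inertia generator above that point is non-trivial and moves at most $C$ points. Theorem~\ref{thm_Jordan} now gives the last assertion.
\end{proof}

\subsection{Finite fields}\label{sec_finite}

Let $X$ be a curve over $\F_q$. In this subsection, functions and divisors are defined over $\F_q$, and a point is a closed point unless it is called geometric. The degree of a finite set of points is the sum of their degrees.

For a finite non-empty set $T$ of points, let $\Cl_T$ be the ray class group of modulus $\sum_{P\in T}P$. This is the group of divisors supported outside $T$, modulo the divisors of functions that take the value $1$ at every point of $T$. The degree map $\Cl_T\to\mathbb Z$ has finite kernel. By weak approximation, $\Cl_T$ is generated by the points outside any given finite set containing $T$, and hence by finitely many of them.

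\begin{lemma}\label{lem_ray}
Let $B$ be a finite set of points that generates $\Cl_T$. Every class of sufficiently large degree in $\Cl_T$ contains a divisor $\s\sum_{P\in B}a_PP$ with all $a_P\geq1$.
\end{lemma}

\begin{proof}
Fix $P_0\in B$. The group $\Cl_T/\mathbb ZP_0$ is finite and generated by $B$. So each of its elements is represented by a combination of the points of $B$ with positive coefficients. Fix one such representative for each element. Any class in $\Cl_T$ is the sum of one of these finitely many representatives and some $aP_0$, and $a\geq0$ if the degree of the class is large.
\end{proof}

To a tame function $x$ on $X$ we attach the following data.
\begin{itemize}
\item $T$ is the set of zeros of $x$, and $e$ is their largest multiplicity.
\item $U$ is the set of points outside $S(x)$ at which $x$ is unramified.
\item $B$ is a finite subset of $U$ that generates $\Cl_T$.
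\item $j_0$ is a positive integer such that $\F_{q^{j_0}}$ contains the finite branch points of $x$ and the values of $x$ at the geometric points of $B$.
\item For a positive multiple $j$ of $j_0$, the finite set $U_j$ consists of the points of $U\setminus B$ at whose geometric points $x$ takes values in $\F_{q^j}$.
\end{itemize}
Note that $U_j$ contains every point of $U\setminus B$ whose degree divides $j$.

The next result lets us prescribe the entire zero divisor of a tame Belyi map.

\begin{proposition}\label{prop_zeros}
Let $j$ be a positive multiple of $j_0$, put $N=q^j-1$, and let $Q>Ne$ be a power of $p$. Let
\[
E=\sum_{P\in Z}m_PP,
\]
where $Z\subset U_j$ and the $m_P$ are positive integers congruent to $1$ modulo $Q$. If $\deg E$ is sufficiently large in terms of $x$, $B$, $j$ and $Q$, then $E$ is the zero divisor of a tame Belyi map $f$ over $\F_q$.

Moreover, $f(P)=1$ and $e_f(P)=N\ord_Px$ for $P\in T$, and $f$ is unramified at all other points above $1$.
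\end{proposition}

\begin{proof}
Put $\varphi=1-x^N$ and $S=S(\varphi)$. The function $\varphi$ is tame. It has simple zeros at the points of $U_j\cup B$. By the choice of $j_0$, every ramification point of $x$ lies in $S\cup T$, so $\varphi$ is unramified outside $S\cup T$. At a point $P\in T$, it has value $1$ and ramification index $N\ord_Px<Q$.

Consider the divisor
\[
D=\sum_{P\in Z}\frac{m_P-1}{Q}\,P-\sum_{P\in S\setminus(Z\cup B)}|\ord_P\varphi|\,P .
\]
Its degree differs from $(\deg E)/Q$ by an amount bounded independently of $E$. When $\deg E$ is large, Lemma~\ref{lem_ray} gives a function $u$, equal to $1$ on $T$, such that
\[
\divi u=D-\sum_{P\in B}a_PP,\qquad a_P\geq1.
\]
This divisor is supported on $S$, so Lemma~\ref{lem_twist} applies to $f=\varphi u^Q$. Hence $f$ is tame, is unramified outside $S\cup T$, and has the stated indices on $T$. Since $f(S)\subset\{0,\infty\}$ and $f(T)=\{1\}$, it is a Belyi map.

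Finally, the order of $f$ is $m_P$ at $P\in Z$, and it is $1-Qa_P<0$ at $P\in B$. At the other points of $S$ it is $\ord_P\varphi-Q|\ord_P\varphi|<0$. So the zero divisor of $f$ is $E$.
\end{proof}

To control the arithmetic monodromy group, we compute the sign of a Frobenius element.

\begin{lemma}\label{lem_sign}
Let $f$ be a tame function of degree $n$ with geometric monodromy group $A_n$. Suppose that its zero divisor is $\sum_{P\in Z}m_PP$, where $m_P\equiv1\pmod{8p}$ for all $P\in Z$. Then the arithmetic monodromy group of $f$ is $A_n$ if $\deg Z-|Z|$ is even, and is $S_n$ otherwise.
\end{lemma}

\begin{proof}
Let $t$ be the coordinate on $\PP^1$, and put
\[
\Omega=\bigcup_{p\nmid m}\overline{\F}_q((t^{1/m})).
\]
Since $f$ is tame, there are $n$ embeddings of $\F_q(X)$ into $\Omega$ over $\F_q(t)$. Let $\sigma$ be the automorphism of $\Omega$ that raises each coefficient to the $q$-th power. The arithmetic monodromy group is generated by $A_n$ and the permutation that $\sigma$ induces on these embeddings.

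Take $P\in Z$, and write $d=\deg P$ and $m=m_P$. The completion at $P$ is $\F_{q^d}((z))$, where $z$ can be chosen with $z^m=at$ for some $a\in\F_{q^d}^\times$. The embeddings belonging to $P$ correspond to the pairs $(\iota,w)$, where $\iota\colon\F_{q^d}\to\overline{\F}_q$ is an $\F_q$-embedding and $w^m=\iota(a)$.

These pairs form $d$ blocks of size $m$, which $\sigma$ permutes cyclically. On each block, $\sigma^d$ acts by $w\mapsto w^{q^d}$. This is an affine permutation of $\mathbb Z/m$ with multiplier $q^d$. As $m$ is odd, translations of $\mathbb Z/m$ are even. By the Zolotarev--Frobenius lemma, multiplication by $q^d$ has sign equal to the Jacobi symbol $\bigl(\frac{q^d}{m}\bigr)$. This symbol is $1$ by quadratic reciprocity, because $m\equiv1\pmod{8p}$.

So $P$ contributes $(-1)^{m(d-1)}=(-1)^{d-1}$ to the sign of $\sigma$. The product of these contributions is $(-1)^{\deg Z-|Z|}$.
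\end{proof}

We can now prove the main result. The degree of the map in Proposition~\ref{prop_zeros} is congruent to $\deg Z$ modulo $Q$, so we need sets $Z$ in every residue class. Steps 1 and 2 provide them, Step 3 constructs the map, and Step 4 determines its groups.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
\underline{Step 1:} \emph{We choose a convenient tame function.}

Take any tame function on $X$, using Theorem~\ref{thm_tame}. By the Weil bounds, $X$ has points of every sufficiently large degree. Choose a point $O$ of even degree $\tau\geq10p$ in the corresponding set $U\setminus B$. Apply Proposition~\ref{prop_zeros} with $Z=\{O\}$ and $j$ divisible by $\tau$. We obtain a tame function $x$ whose zero divisor is $eO$ for some $e\ge1$.

From now on, $T=\{O\}$, $U$, $B$, $j_0$ and $U_j$ refer to this function $x$. Its degree is $d=e\tau$.

\smallskip
\underline{Step 2:} \emph{We construct the possible sets of zeros.}

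For a positive integer $r$, put $j=j_0r(r+1)$ and $N=q^j-1$. Let $Q$ be the least power of $p$ greater than $Ne$. Then
\begin{equation}\label{eq_Q}
10Q\leq10pNe\leq Nd.
\end{equation}
We claim that the following holds for all sufficiently large $r$.

\begin{itemize}
\item[$(*)$] There is a subset $Z\subset U_j$ with any prescribed residue of $\deg Z$ modulo $8Q$ and any prescribed parity of $|Z|$. It can be chosen with $|Z|\geq4(r+1)$, and with at least two points of degree $r$ and two points of degree $r+1$.
\end{itemize}

Put $w_0=4(r+1)^2$ and $H=w_0+jd$. By the Weil bounds, the numbers of points of degree $r$ and of degree $r+1$ grow exponentially with $r$. For large $r$ all these points lie in $U_j$. Since $H$ grows polynomially, we can set aside $H$ points of each of these two degrees.

Let $w$ be an integer with $w_0\leq w\leq H$. The interval
\[
\left[\frac{w+2}{r+1},\ \frac{w-2}{r}\right]
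\]
has length $(w-4r-2)/(r(r+1))\geq2$, so it contains an integer $\nu$ of either parity. Put $\alpha=\nu(r+1)-w$ and $\beta=w-\nu r$. Then
\begin{equation}\label{eq_fill}
w=\alpha r+\beta(r+1),\qquad \alpha+\beta=\nu\geq4(r+1),\qquad 2\leq\alpha,\beta\leq H.
\end{equation}

The set $x^{-1}(\F_{q^j}^\times)$ has $Nd$ geometric points, counted with multiplicity. So $Nd-\deg U_j$ is bounded independently of $r$. The points set aside have total degree $(2r+1)H$, which is negligible compared with $Q$. By \eqref{eq_Q}, the remaining points of $U_j$ have total degree at least $8Q$ when $r$ is large. Each of them has degree at most $jd$.

Represent the prescribed residue by an integer $\rho$ with $w_0\leq\rho<w_0+8Q$. List the remaining points in any order, and let $Z'$ be the longest initial segment with $\deg Z'\leq\rho-w_0$. Then $w=\rho-\deg Z'$ satisfies $w_0\leq w\leq H$. Add to $Z'$ the $\alpha$ points of degree $r$ and the $\beta$ points of degree $r+1$ given by \eqref{eq_fill}, taken from those set aside. The resulting set $Z$ has degree $\rho$, and the parity of $\nu$ controls that of $|Z|$. This proves $(*)$.

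Fix such an $r$.

\smallskip
\underline{Step 3:} \emph{We construct a map of degree $n$ whose monodromy group contains $A_n$.}

Put $C=Nd$. By Dirichlet's theorem, there are distinct primes $\ell_1,\ell_2>C$ congruent to $1$ modulo $8Q$. Given $n$, use $(*)$ to choose $Z$, and define $M$, as follows.
\begin{itemize}
\item If $G=A_n$, put $M=8Q$ and require $\deg Z\equiv n\pmod{8Q}$. Require also that $\deg Z-|Z|$ be even if $G^{\rm ar}=A_n$, and odd if $G^{\rm ar}=S_n$.
\item If $G=S_n$, put $M=Q$ and require $\deg Z\equiv n+Q\pmod{8Q}$. In this case $Q$ is odd.
\end{itemize}
In both cases $n\equiv\deg Z\pmod M$, and
\begin{equation}\label{eq_parity}
n-\deg Z\ \text{ is even if and only if }\ G=A_n .
\end{equation}

Choose distinct points $P_1,P_2,P_3,P_4\in Z$, with $P_1,P_3$ of degree $r$ and $P_2,P_4$ of degree $r+1$. Put
\begin{equation}\label{eq_E}
E=\ell_1P_1+\ell_2P_2+(1+Ma)P_3+(1+Mb)P_4+\sum_{P\in Z\setminus\{P_1,\ldots,P_4\}}P .
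\end{equation}
The condition $\deg E=n$ reads
\[
ar+b(r+1)=\frac{n-\deg Z-(\ell_1-1)r-(\ell_2-1)(r+1)}{M}.
\]
The right side is an integer. It tends to infinity with $n$, because $Z$ lies in the fixed finite set $U_j$. Since $r$ and $r+1$ are coprime, for large $n$ there is a solution in integers $a,b>C\ell_1\ell_2$.

For large $n$, Proposition~\ref{prop_zeros} gives a tame Belyi map $f$ with zero divisor $E$. It has degree $n$, and $c(f)=\tau Ne=C$.

We apply Lemma~\ref{lem_primitive} over $\overline{\F}_q$. Condition (1) holds because $\ell_1\neq\ell_2$. Condition (2) holds because every multiplicity is $1$, $\ell_1$, $\ell_2$, or larger than $C\ell_1\ell_2$. Condition (3) holds because $|W_1|=r$ and $|W_2|=r+1$. So the geometric monodromy group contains $A_n$ once $n\geq J(C)$.

\smallskip
\underline{Step 4:} \emph{We determine the groups and count the ramification types.}

An inertia generator above $1$ is a product of $\tau$ cycles of length $Ne$. It is even, since $\tau$ is even. An inertia generator above $0$ has $\deg Z$ orbits, so its sign is $(-1)^{n-\deg Z}$. The conjugates of these two elements generate the geometric monodromy group. By \eqref{eq_parity}, this group is $G$.

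If $G=S_n$, the arithmetic monodromy group is also $S_n$. If $G=A_n$, all multiplicities in \eqref{eq_E} are congruent to $1$ modulo $8Q$, and hence modulo $8p$. Lemma~\ref{lem_sign} then shows that the arithmetic monodromy group is $G^{\rm ar}$.

Finally, fix a positive integer $A$, and take $r\geq A$ in Step 2. Then $Z$ has at least $A$ points besides $P_1,\ldots,P_4$. In \eqref{eq_E}, give $A$ of them multiplicities $1+Ma_i$, where
\[
C\ell_1\ell_2<a_i<\varepsilon n
\]
and $\varepsilon>0$ is a small constant independent of $n$. For large $n$ we can still solve for $a$ and $b$, and the rest of the argument is unchanged. This gives at least a positive constant times $n^A$ zero divisors. Each ramification type above $0$ arises from boundedly many of them. Since $A$ is arbitrary, the proof is complete.
\end{proof}

Passing to the Galois closure gives the following form of the result.

\begin{corollary}\label{cor_Galois}
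Let $X$ be a curve over $\F_q$. For every sufficiently large $n$ there is a geometrically connected tame $A_n$-Galois cover $Y\to\PP^1$ over $\F_q$, unramified outside $\{0,1,\infty\}$, such that $Y/A_{n-1}\cong X$.
\end{corollary}

\begin{proof}
Take the Galois closure of a map whose arithmetic and geometric monodromy groups are both $A_n$. The equality of the two groups means that this closure is geometrically connected.
\end{proof}

\begin{corollary}\label{cor_lift}
Let $X$ be a curve over $\F_q$, and let $W$ be the ring of Witt vectors of $\F_q$. For every sufficiently large $n$ there are a smooth projective lift $\mathcal X_n$ of $X$ to $W$ and a finite morphism $\mathcal X_n\to\PP^1_W$ whose geometric fibres are tame Belyi maps of degree $n$ with monodromy group $A_n$. For odd $p$, the same holds with $S_n$.
\end{corollary}

\begin{proof}
By Grothendieck's lifting theorem \cite[Exp.~XIII]{SGA1}, a tame cover of $\PP^1_{\F_q}$ unramified outside $\{0,1,\infty\}$ lifts uniquely to a cover of $\PP^1_W$ that is tamely ramified along these three sections and \'etale elsewhere. The lifted curve is smooth over $W$, and the geometric monodromy group is preserved. Apply this to the maps of Theorem~\ref{thm_main}.
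\end{proof}

\begin{example}[An $A_{41}$-cover in characteristic two]
Let $X$ be the elliptic curve $y^2+y=x^3$ over $\F_2$. The function $\varphi=1+y^3$ has a pole of order $9$ at infinity, a triple zero at $(0,1)$, and six simple geometric zeros. Its only other ramification point is $(0,0)$, where it has value $1$ and index $9$.

The function $u=1+x$ vanishes at two of the six simple zeros, has its only pole at infinity, and equals $1$ at $(0,0)$. By Lemma~\ref{lem_twist},
\[
f=(1+y^3)(1+x)^{16}
\]
is a tame Belyi map of degree $41$. Its ramification types above $0$, $1$ and $\infty$ are
\[
(17,17,3,1^4),\qquad (9,1^{32}),\qquad (41).
\]
The monodromy group is primitive because $41$ is prime. It contains a $3$-cycle, namely the $17$-th power of an inertia generator above $0$. As all inertia generators are even, the group is $A_{41}$.
\end{example}

\subsection{Algebraically closed fields}\label{sec_closed}

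Let $k$ be any algebraically closed field of characteristic $p$. Its non-zero elements need not be roots of unity, and divisor classes of degree zero need not have finite order. We therefore reverse the order of the choices: we first choose the functions $u$, and then find a function $\varphi$ whose poles contain their divisors.

Fix an odd prime $m\neq p$, and a power $Q$ of $p$ with $Q>m$.

\begin{lemma}\label{lem_collapse}
For every finite non-empty set $V\subset\PP^1(k)$ there is a rational function $h$ with $h(V)=\{\infty\}$ that is unramified at the points of $V$ and has all its ramification indices in $\{1,m\}$.
\end{lemma}

\begin{proof}
Consider the non-constant rational functions that are unramified on $V$ and have all indices in $\{1,m\}$. The identity is one of them. Choose such a function $h$ with $|h(V)|$ minimal.

Suppose that $|h(V)|\geq2$. After a change of coordinate on the target, we may assume that $0,\infty\in h(V)$. Let $\zeta\neq1$ be an $m$-th root of unity, and for $a\in k^\times$ put
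\[
\mu(z)=\frac{1+\zeta az}{1+az}.
\]
For all but finitely many $a$, the zero and the pole of $\mu$ avoid both $h(V)$ and the branch locus of $h$. Then $(\mu\circ h)^m$ is unramified on $V$ and has all indices in $\{1,m\}$. Since $\mu(0)^m=\mu(\infty)^m=1$, it takes fewer values on $V$ than $h$ does. This contradicts the choice of $h$.

So $h(V)$ is a single point, which we move to $\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_closed}]
Let $g$ be the genus of $X$, and put $\gamma=2g+1$. By Theorem~\ref{thm_tame}, $X$ has a tame function $x$. Choose a set $Z=\{P_1,\ldots,P_{2Q+2}\}$ of distinct points at which $x$ is unramified.

\smallskip
\underline{Step 1:} \emph{We choose the functions $u$.}

Let $D$ be an effective divisor supported on $Z$ with $\gamma\leq\deg D<2\gamma$. The linear system $|D|$ has no base points, so it has a member disjoint from $Z$. Hence there is a function $u_D$ with zero divisor $D$ and no pole on $Z$. Let $\Sigma$ be the set of poles of these finitely many functions.

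Every effective divisor $D$ supported on $Z$ with $\deg D\geq\gamma$ is a sum of divisors of the above kind. Taking products, we find for each such $D$ a function $u_D$ with zero divisor $D$ and all its poles in $\Sigma$.

\smallskip
\underline{Step 2:} \emph{We choose $\varphi$.}

Let $R$ be the ramification locus of $x$. Apply Lemma~\ref{lem_collapse} to $V=x(Z\cup\Sigma\cup R)$, and put $\varphi=h\circ x$. The function $\varphi$ is tame. It has a pole at each point of $Z\cup\Sigma\cup R$, and its poles on $Z$ are simple. Away from its poles, its ramification indices are $1$ or $m$. In particular, its zero divisor $E_0$ has multiplicities $1$ or $m$.

Let $D=\sum_{i=1}^s d_iP_i$ have positive coefficients and degree at least $\gamma$. Lemma~\ref{lem_twist} applies to $f=\varphi u_D^Q$. The zero divisor of $f$ is
\[
E_0+\sum_{i=1}^s(Qd_i-1)P_i,
\]
so that
\begin{equation}\label{eq_degree}
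\deg f=\deg E_0+Q\deg D-s .
\end{equation}
Put $C=\max\{1,c(\varphi)\}$. Since $c(f)=c(\varphi)$, the map $f$ has at most $b=C+2$ branch points.

\smallskip
\underline{Step 3:} \emph{We choose $D$.}

Fix a prime $\ell>\max\{C,Q\}$ with $\ell\equiv-1\pmod Q$. Given $n$, choose $s$ with
\[
3\leq s\leq2Q+2,\qquad s\equiv\deg E_0-n\pmod{2Q}.
\]
Put $d_1=(\ell+1)/Q$ and $d_3=\cdots=d_s=1$. Determine $d_2$ by requiring that $\deg D$ equal the even integer $(n-\deg E_0+s)/Q$. For large $n$ we have $\deg D\geq\gamma$ and $Qd_2-1>C\ell$. By \eqref{eq_degree}, $f$ has degree $n$.

The zero $P_1$ has multiplicity $\ell$, and the zero $P_2$ has multiplicity greater than $C\ell$. All other zeros have multiplicity less than $\ell$, and $P_3$ is one of them. So Lemma~\ref{lem_primitive} applies with the single prime $\ell$ and the set $\{P_1\}$. The monodromy group therefore contains $A_n$ for large $n$.

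The inertia generators above points other than $0$ and $\infty$ are products of $m$-cycles, so they are even. The multiplicities in $E_0$ are odd, so an inertia generator above $0$ has sign
\[
(-1)^{\sum_i(Qd_i-2)}=(-1)^{Q\deg D}=1 .
\]
Thus all inertia groups above $\mathbb A^1$ lie in $A_n$, and the monodromy group is $A_n$.
\end{proof}

\begin{remark}
One cannot take $b=3$ in Theorem~\ref{thm_closed} for an arbitrary curve, because a curve with a tame Belyi map is defined over $\overline{\F}_p$ (see \cite{Saidi}, \cite{SY}). Theorem~\ref{thm_main} shows that this is the only obstruction.
\end{remark}

\end{document}
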